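\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\Kh}{\widehat{\mathcal K}}
\newcommand{\Ph}{\widehat P}
\newcommand{\Vh}{\widehat V}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\pl}{\mathsf{poly}}
\newcommand{\RAP}{\mathtt{RAP}}
\newcommand{\Query}{\mathtt{Query}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exploit}{Exploit}
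\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Minimax-Optimal Last-Iterate Learning\\ in Monotone Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lasry--Lions monotonicity makes the equilibria of a Mean Field Game (MFG) computable when the model is known. How much data is needed when the model is unknown has remained open. We show that the answer is the same as for a single-agent Markov decision process. Consider a monotone MFG with $S$ states, $A$ actions, horizon $H$ and $L$-Lipschitz rewards. The learner knows neither the transitions nor the rewards, never observes the mean field, and sees one trajectory with noisy rewards per episode. We give an algorithm whose last iterate is a Markov policy with exploitability at most $\varepsilon$ after $\widetilde O(H^3SA/\varepsilon^2)$ episodes, plus a polynomial burn-in that does not depend on $\varepsilon$. The leading term is minimax optimal up to logarithmic factors and does not involve $L$. No strict monotonicity or reachability is assumed, and the computation consists of dynamic programming and convex programs of polynomial size. The proof uses an estimated model only as a coordinate system for policies. The game is no longer monotone in these coordinates, but we show that the loss of monotonicity falls below the sampling noise near equilibrium.
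\end{abstract}

\section{Introduction}

Mean Field Games (MFGs) replace a large population of similar agents by one representative agent and a flow of distributions \citep{LL07,HMC06}. They are attractive in multi-agent reinforcement learning because their size does not grow with the number of agents. Computing an equilibrium is PPAD-hard in general \citep{YGH24}. The standard condition that restores tractability is Lasry--Lions monotonicity, which expresses an aversion to crowds.

For monotone games with a known model, much is now understood. After the continuous-time analyses of \citet{Perrin20} and \citet{Perolat22}, \citet{IAA25} proved last-iterate convergence of a proximal point method without strict monotonicity. \citet{ABS26} then obtained a last-iterate rate for an explicit method. In reinforcement learning, however, the transitions and rewards have to be learned. The sample complexity of this task is the first open question listed by \citet{IAA25}.

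The known answers are far from those for a single agent. A Markov decision process (MDP) with $S$ states, $A$ actions and horizon $H$ can be solved to accuracy $\varepsilon$ from $\widetilde\Theta(H^3SA/\varepsilon^2)$ episodes \citep{DMKV21,Menard21}. For unregularized monotone games with unknown rewards, the bounds of \citet{HZ24} and \citet{YH24} scale as $\varepsilon^{-12}$ and $\varepsilon^{-6}$. \citet{HHK24} reach the exponent $2$, even without monotonicity. Their method needs known rewards and a search over a model class, and its leading term carries the squared Lipschitz constant and large powers of $H$.

There are two reasons to expect a game to be harder than an MDP. First, an error in the estimated dynamics misplaces the population, and the rewards amplify this error by their Lipschitz constant $L$. Second, the reward at the computed equilibrium depends on the data. Controlling the model error for all rewards at once costs an extra factor $S$. We prove that neither cost has to be paid in the leading term.

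\begin{center}
\fbox{\parbox{0.94\linewidth}{\textbf{Contributions}
\begin{enumerate}
\item We determine the sample complexity of monotone MFGs. It is $\widetilde\Theta(H^3SA/\varepsilon^2)$, up to an additive polynomial term independent of $\varepsilon$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}).
\item The bound is attained by the last iterate of a Recursively Anchored Proximal method ($\RAP$, Algorithm~\ref{alg:rap}). The population always plays a single Markov policy, and the iterates are not averaged.
\item We prove a monotonicity inequality for the true game written in the coordinates of an estimated model (Lemma~\ref{lem:key}). It is what removes $L$ and the extra factor $S$.
\end{enumerate}}}
\end{center}

Section~\ref{sec:setting} describes the problem. Section~\ref{sec:method} gives the algorithm and the theorem, and Section~\ref{sec:analysis} states the steps of the analysis. Limitations and related works follow in Sections~\ref{sec:limit} and~\ref{sec:related}. The appendices contain complete proofs.

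\section{Problem setting and preliminary facts}\label{sec:setting}

\paragraph{Notation.} Products, quotients and absolute values of vectors are taken coordinatewise. We write $a\lesssim b$ if $a\le Cb$, where $C$ is an absolute constant that may change from line to line. The symbols $\widetilde O$ and $\widetilde\Theta$ hide logarithmic factors.

\subsection{Mean-field games}

We use the model of \citet{IAA25}. There are $S$ states, $A$ actions, a horizon $H\ge2$, and transition kernels $P_h(\cdot\mid s,a)$ that do not depend on the population. Episodes start at a fixed state $s_1$. An unknown initial distribution reduces to this case by prepending one step with zero reward.

Let $\X_h$ be the set of triples $x=(h,s,a)$, with $s=s_1$ when $h=1$. Put $\X=\bigcup_{h\le H}\X_h$ and $d=HSA$, so that $|\X|\le d$. For $x=(h,s,a)$ and a function $V=(V_h(s))$ with $V_{H+1}=0$, write
\[
P_x=P_h(\cdot\mid s,a),\qquad V_x=V_h(s),\qquad (PV)_x=\sum_{s'}P_x(s')V_{h+1}(s').
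\]
The \emph{flow} $\rho^\pi\in\mathbb R^\X$ of a Markov policy $\pi$ lists the probabilities of visiting each triple. Flows form a polytope $\K$, and telescoping gives
\begin{equation}\label{eq:flow}
\ip{V-PV}{\rho}=V_1(s_1)\qquad(\rho\in\K).
\end{equation}
For $u\in\mathbb R^\X$, we let $u_h$ be its restriction to $\X_h$ and $u_h(s)=\sum_a u_{(h,s,a)}$.

The reward is a map $r\colon\K\to[0,1]^\X$ from the flow of the population to a reward vector. This includes the usual rewards $r_h(s,a,\mu_h)$, where $\mu_h$ is the state distribution at time $h$.

\begin{assumption}[Weak monotonicity]\label{as:mono}
$\ip{r(\rho)-r(\rho')}{\rho-\rho'}\le0$ for all $\rho,\rho'\in\K$.
\end{assumption}
\begin{assumption}[Lipschitz continuity]\label{as:lip}
$\|r(\rho)-r(\rho')\|_\infty\le L\|\rho-\rho'\|_1$ for all $\rho,\rho'\in\K$.
\end{assumption}

The \emph{exploitability} of $\pi$ is the gain available to one deviating agent:
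\[
\Exploit(\pi)=\max_{\rho\in\K}\ip{r(\rho^\pi)}{\rho-\rho^\pi}.
\]
It vanishes exactly at mean-field equilibria, which need not be unique.

\subsection{Sampling model and lower bound}

We use the trajectory model of \citet{HYH24} and \citet{HHK24}, with rewards that are unknown and noisy.

\begin{definition}\label{def:sample}
In each episode the learner chooses a Markov policy $\pi$ for the population and a Markov policy for one \emph{probe} agent. It observes the probe's trajectory $x_1,\dots,x_H,s_{H+1}$ and rewards $R_h\in[0,1]$ with $\E[R_h\mid x_h]=r_{x_h}(\rho^\pi)$. Given the two policies, the episode is independent of the past and has a law determined by them.
\end{definition}

The learner does not see $\rho^\pi$ and cannot reset the probe to a state of its choice. An MDP is a monotone MFG with $L=0$, and there exploitability is suboptimality. The lower bound for best-policy identification therefore applies.

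\begin{proposition}[\citealp{DMKV21}]\label{prop:lower}
Let $A\ge2$ and $S=3+(A^k-1)/(A-1)\ge6$ for an integer $k$. Let $H\ge\max\{4,3k\}$, $\varepsilon\le H/24$ and $\delta\le1/16$. Suppose that a learner returns a policy with exploitability below $\varepsilon$ with probability at least $1-\delta$ in every game with $L=0$. Then on some such game its expected number of episodes is at least $H^3SA\log(1/\delta)/(3456\,\varepsilon^2)$.
\end{proposition}

\section{A recursively anchored proximal method for MFG}\label{sec:method}

The inputs are a budget of $N$ episodes and a failure probability $\delta\in(0,1)$. For an integer $m\ge2$ set
\begin{equation}\label{eq:param}
\begin{gathered}
n=m^3,\qquad T=m^2,\qquad J=\lceil\log_2T\rceil,\qquad \iota=10\log(dn/\delta),\\
\chi=H^2S\iota,\qquad \eta=\iota/T,\qquad \lambda_j=2^jH/\sqrt{dn}.
\end{gathered}
\end{equation}
The method uses $(4J+5)n$ episodes, and we take the largest $m$ for which this is at most $N$. No parameter depends on $L$.

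\subsection{Exploration and the regularizer}

The first phase estimates the dynamics and finds probe policies that cover every flow. For a policy $\pi$, a kernel $Q$ and $b\in[0,1]^\X$, let
\[
W(\pi,Q,b)=\E^{\pi,Q}\Big[1-\prod_{h=1}^H(1-b_{x_h})\Big].
\]
This is the value of the recursion $W_x=b_x+(1-b_x)(QW)_x$, so it can be maximized over $\pi$ by dynamic programming.

\begin{algo}[Exploration]\label{alg:explore}
Let $n^k_x$ and $n^k_{x,s'}$ count the visits to $x$ and the transitions from $x$ to $s'$ before episode $k$. Put
\[
\Ph^k_x(s')=\frac{n^k_{x,s'}+1}{n^k_x+S},\qquad b^k_x=\frac{HS\iota}{n^k_x+HS\iota}.
\]
For $k=1,\dots,n$, run a probe policy $\pi^k$ that maximizes $W(\cdot,\Ph^k,b^k)$, with any population policy. Return $\pi^1,\dots,\pi^n$, the kernel $\Ph=\Ph^{n+1}$ and the weights $q_x=(n^{n+1}_x+\chi)/n$.
\end{algo}

Let $\Kh$ be the flow polytope of $\Ph$. Since $\Ph>0$, each $y\in\Kh$ defines a unique policy $\pi[y]_h(a\mid s)=y_{(h,s,a)}/y_h(s)$, which is continuous in $y$. Thus $\Kh$ is a coordinate system for policies.

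For each $x$ choose $u^x\in\Kh$ with the largest possible $x$-coordinate. Let $\bar u$ be the average of the $u^x$, and let $\mathcal U=(\Kh+\bar u)/2\subset\Kh$. Our regularizer is
\begin{equation}\label{eq:psi}
\psi(v)=\e\,\iota\,\min_{u\in\mathcal U}\sum_{x\in\X}\frac{v_x^2}{q_x\,u_x^{\theta}},\qquad \theta=1-\frac1\iota,\qquad v\in\mathbb R^\X .
\end{equation}
It is convex and differentiable by Lemma~\ref{lem:psi} below.

\subsection{The update rule}

The next routine estimates a reward that has been corrected for the error in $\Ph$.

\begin{algo}[$\Query(y)$]\label{alg:query}
Run $2m$ episodes with population policy $\pi[y]$. In each, draw the probe policy uniformly from $\pi^1,\dots,\pi^n$. For $x\in\X_h$ put
\[
\hat r_x=\min\Big\{1,\ \frac1{mq_x}\sum_{i=1}^m\mathbf 1\{x^i_h=x\}R^i_h\Big\}.
\]
Compute the optimal value function $\Vh$ of the MDP $(\Ph,\hat r)$. Return the vector
\[
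g_x=\frac1{mq_x}\sum_{i=m+1}^{2m}\mathbf 1\{x^i_h=x\}\Big(R^i_h+\Vh_{h+1}(s^i_{h+1})-(\Ph\Vh)_x\Big).
\]
\end{algo}

Given anchors $\sigma^0,\dots,\sigma^j\in\Kh$, let $\Psi_j(u)=\sum_{i\le j}\lambda_i\psi(u-\sigma^i)$. Let $B_j(u,z)=\Psi_j(u)-\Psi_j(z)-\ip{\nabla\Psi_j(z)}{u-z}$ be its Bregman divergence, and define
\[
\Prox_j(z,g)=\argmax_{u\in\Kh}\big\{\eta\big(\ip gu-\Psi_j(u)\big)-B_j(u,z)\big\}.
\]

\begin{algo}[$\RAP$]\label{alg:rap}
Run Algorithm~\ref{alg:explore} and set $\sigma^0=\bar u$. For $j=0,\dots,J$, start from $z_0=\sigma^j$ and repeat, for $t=0,\dots,T-1$,
\[
g'_t=\Query(z_t),\quad y_t=\Prox_j(z_t,g'_t),\quad g_t=\Query(y_t),\quad z_{t+1}=\Prox_j(z_t,g_t).
\]
Then set $\sigma^{j+1}=z_T$. Output the last iterate $\hat\pi=\pi[\sigma^{J+1}]$.
\end{algo}

As in the approximate proximal point method of \citet{IAA25}, each stage solves a regularized game and its last iterate becomes an anchor. Here the old anchors are kept and the weights double, following the recursive regularization of \citet{AZ18} and \citet{CL24}.

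The sum in \eqref{eq:psi} is jointly convex in $(v,u)$. Hence computing $\Prox_j$ amounts to $O(J)$ explicit convex programs with $O(dJ)$ variables. We treat these programs as solved exactly.

\subsection{Last-iterate convergence result}

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $c_0$ with the following property. Suppose that Assumptions~\ref{as:mono} and~\ref{as:lip} hold and that
\[
N\ge N_0:=\big((1+L)HSA\log(\e/\delta)\big)^{c_0}.
\]
Then $\RAP$ uses at most $N$ episodes and, with probability at least $1-\delta$, its last iterate satisfies
\[
\Exploit(\hat\pi)\le C\log^6(N/\delta)\,\sqrt{\frac{H^3SA}{N}}.
\]
In particular, $\widetilde O(H^3SA/\varepsilon^2)+N_0$ episodes suffice for exploitability $\varepsilon$.
\end{theorem}

By Proposition~\ref{prop:lower}, the bound is optimal in $H$, $S$, $A$ and $\varepsilon$ simultaneously, up to logarithms, whenever $\varepsilon\le N_0^{-1/2}$.

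\begin{proof}[Proof sketch]
We construct a norm in which $\Kh$ has radius $\widetilde O(\sqrt{HSA})$ and the noise of $n$ episodes has size $\omega=\widetilde O(H/\sqrt n)$. The product of the two is the claimed rate. The vector $\Query(y)$ estimates an operator $G$ on $\Kh$ whose solutions are exactly the equilibria of the true game. Stage $j$ finds a regularized solution up to distance $\widetilde O(\omega/\lambda_j)$. Each anchor therefore exerts a force of only $\widetilde O(\omega)$ on the final solution, and there are logarithmically many anchors.
\end{proof}

\begin{remark}[Challenges in the proof]
The operator $G$ is not monotone, since the map from $y\in\Kh$ to the true flow of $\pi[y]$ is nonlinear. The direct bound on the defect is of order $n^{-1/2}$ times a polynomial in $L$, $H$, $S$ and $A$, which would spoil the leading term. We show that the defect carries a further factor that vanishes near equilibrium. We also show that the iterates are close enough to equilibrium for this factor to absorb the polynomial.
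\end{remark}

\begin{remark}
Running $\RAP$ with budgets $2^k$ and failure probabilities $\delta/(2k^2)$ gives the same rate for the latest completed run, simultaneously for all large $N$. Also, if $r=\nabla U$ for a concave function $U$, then $\max_\K U-U(\rho^\pi)\le\Exploit(\pi)$ \citep{Geist22}. The theorem thus covers concave-utility reinforcement learning under the feedback of Definition~\ref{def:sample}.
\end{remark}

\section{Analyzing the true game in estimated coordinates}\label{sec:analysis}

\paragraph{Convention.} The symbol $\pl$ denotes a quantity that is at most $((1+L)d\iota)^c$, for an absolute constant $c$ that may change between occurrences. These exponents never grow along an induction. By taking $c_0$ large, we may and do assume that each product $\pl\cdot m^{-1/12}$ below is smaller than any required absolute constant. In particular $\chi\le n$ and $\eta\le1$. We put
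\[
\omega=H\iota/\sqrt n,\qquad\text{so that}\qquad \omega/\sqrt\eta=H\sqrt{\iota/m}.
\]

\subsection{Coverage and geometry}

Let $\nu=\frac1n\sum_k\rho^{\pi^k}$ be the true flow of the probe in $\Query$. Let
\[
\gamma_x=\big\|\sqrt{P_x}-\sqrt{\Ph_x}\big\|_2,\qquad \tau_x=\frac{\chi}{nq_x}\le1 .
\]

\begin{lemma}\label{lem:explore}
With probability at least $1-\delta/2$, for all $x\in\X$ and $u\in\Kh$,
\[
\gamma_x^2\lesssim\tau_x,\qquad
\Big|\frac{\nu_x}{q_x}-1\Big|\lesssim\sqrt{\frac{\iota}{nq_x}}+\tau_x,\qquad
\sum_x\frac{u_x}{q_x}\lesssim d\iota .
\]
\end{lemma}

From now on we fix an outcome of the exploration phase for which these bounds hold. They imply
\begin{equation}\label{eq:small}
\nu_x\lesssim q_x\le2,\qquad \ip u{\gamma^2}\lesssim\ip u\tau\le\pl/n\qquad(u\in\Kh).
\end{equation}
We measure rewards by the norm
\[
\|g\|_*^2=\max_{u\in\Kh}\sum_xu_xq_xg_x^2,
\]
and flows by its dual norm $\|\cdot\|$. Cauchy--Schwarz gives $\|v\|^2\le\sum_xv_x^2/(q_xu_x)$ for every $u\in\Kh$, where $0/0=0$. Hence
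\begin{equation}\label{eq:norms}
D:=\max_{u\in\Kh}\|u\|\lesssim\sqrt{d\iota},\qquad
\|g\|_*\le\sqrt{2H}\,\|g\|_\infty,\qquad \|v\|_1\le\sqrt{2H}\,\|v\|.
\end{equation}

\begin{lemma}\label{lem:psi}
The function $\psi$ is differentiable and $1$-strongly convex for $\|\cdot\|$. Moreover,
\[
\|\nabla\psi(v)\|_*\lesssim\iota\|v\|,\qquad \|\nabla\psi(v)-\nabla\psi(v')\|_*\le\pl\,\|v-v'\|.
\]
\end{lemma}

\subsection{Monotonicity near equilibrium}

For $y\in\Kh$, let $\rho(y)=\rho^{\pi[y]}$ be the true flow of its policy, and abbreviate $r(y)=r(\rho(y))$. Let $V(y)$ be the optimal value function of the true MDP $(P,r(y))$. Define the action gaps and the corrected reward by
\[
F(y)=V(y)-r(y)-PV(y)\in[0,H]^\X,\qquad G(y)=r(y)+(P-\Ph)V(y).
\]
Applying \eqref{eq:flow} to $P$ and to $\Ph$ gives, for $\rho,\rho'\in\K$ and $u,u'\in\Kh$,
\begin{equation}\label{eq:shift}
\ip{r(y)}{\rho-\rho'}=-\ip{F(y)}{\rho-\rho'},\qquad
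\ip{G(y)}{u-u'}=-\ip{F(y)}{u-u'}.
\end{equation}
Every state has an action with zero gap. Therefore
\begin{equation}\label{eq:gaps}
\Exploit(\pi[y])=\ip{F(y)}{\rho(y)},\qquad
\Gamma(y):=\max_{u\in\Kh}\ip{G(y)}{u-y}=\ip{F(y)}{y}\le H^2.
\end{equation}

\begin{lemma}\label{lem:key}
Let $y,z\in\Kh$ and $\ell=\|y-z\|+1/n$. Then:
\begin{enumerate}
\item[(a)] $\Exploit(\pi[y])\le2\Gamma(y)+\pl/n$;
\item[(b)] $\|F(y)-F(z)\|_\infty+\|G(y)-G(z)\|_*\le\pl\cdot\ell$;
\item[(c)] $\displaystyle\ip{G(y)-G(z)}{y-z}\le\frac{\pl}{\sqrt n}\Big(\Gamma(y)+\Gamma(z)+\frac1n\Big)^{1/6}\ell$.
\end{enumerate}
\end{lemma}

Part (c) says that the failure of monotonicity acts like a bias in $G$. This bias is below $\omega$ once the two gaps are smaller than an inverse polynomial. The bias of the estimator has the same order.

\begin{lemma}\label{lem:query}
Fix $y\in\Kh$ and let $g=\Query(y)$. There is a random vector $\zeta$, determined by the data of this query, such that $\E\zeta=0$ and $\|\zeta\|_*\lesssim\omega/\sqrt\eta$ always. With probability at least $1-4d\e^{-\iota}$,
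\[
\|g-G(y)-\zeta\|_*\lesssim\omega .
\]
\end{lemma}

\subsection{Convergence of one stage}

Call $y_j^*\in\Kh$ a \emph{regularized equilibrium} of stage $j$ if
\begin{equation}\label{eq:vi}
\ip{G(y_j^*)-\nabla\Psi_j(y_j^*)}{u-y_j^*}\le0\qquad\text{for all }u\in\Kh.
\end{equation}
One exists by Brouwer's theorem, because $G$ and $\nabla\Psi_j$ are continuous. We take the lexicographically smallest one, which is determined before stage $j$ begins. By \eqref{eq:vi},
\begin{equation}\label{eq:force}
\Gamma(y_j^*)\le2D\,\|\nabla\Psi_j(y_j^*)\|_*.
\end{equation}

\begin{proposition}\label{prop:stage}
Condition on the history before stage $j\le J$, and suppose that $\|\nabla\Psi_j(y_j^*)\|_*\le m^{-1/2}$. Then, with probability at least $1-9Td\e^{-\iota}$,
\[
\|\sigma^{j+1}-y_j^*\|\lesssim\sqrt\iota\,\omega/\lambda_j .
\]
\end{proposition}

Appendix~\ref{app:main} derives Theorem~\ref{thm:main} from this proposition by induction on $j$.

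\section{Limitations}\label{sec:limit}

The burn-in $N_0$ is a polynomial of large degree, which we have not optimized. The theorem identifies the minimax rate at small $\varepsilon$ and does not give a practical sample size. Whether the same bound holds for all $\varepsilon\le H$ is open.

The guarantee concerns the final iterate for a given budget. We do not claim this rate for every policy played along the way. The learner is centralized and uses a probe agent that may deviate from the population.

The rewards must be bounded and Lipschitz, so a logarithmic crowd aversion has to be truncated. Population-dependent transitions and function approximation are not covered.

\section{Related works}\label{sec:related}

\paragraph{Learning in MFGs.} With a known model, monotone games have been solved by fictitious play \citep{Perrin20}, mirror descent \citep{Perolat22}, proximal point methods \citep{IAA25}, anchored projections \citep{ABS26} and mirror-prox \citep{BEVZ26}. The formulation as a monotone problem over flows appears in \citet{HZ24}, who also project onto an estimated flow polytope and use one exploring agent. For regularized games, \citet{ZTWY23} and \citet{DWY24} give guarantees from samples. Appendix~\ref{app:table} compares the statistical results.

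\paragraph{Stochastic variational inequalities.} Recursive regularization is due to \citet{AZ18} and was extended to minimax problems by \citet{CL24}. \citet{Ala26} and \citet{JLZ26} treat constrained problems, and \citet{BGM24} use the idea in non-Euclidean spaces. Our inner loop is stochastic mirror-prox \citep{Nem04,JNT11}. These works assume a known feasible set and a monotone operator, and neither is available here. The regularizer \eqref{eq:psi} adapts to flows the variational form of the squared $\ell_p$ norm \citep{MP05}, with $p$ close to $1$.

\paragraph{Single-agent learning.} Exploration with bonuses of order $1/n$ is due to \citet{Menard21}. A coverage condition like that of Lemma~\ref{lem:explore} is used by \citet{LYCF24}. The variance calculation in Lemma~\ref{lem:query} follows the total-variance argument of \citet{AOM17}, and the estimator is of doubly robust type \citep{JL16}. \citet{LT26} study minimax regret in adversarial MDPs with unknown transitions. A regret bound controls averaged play and does not by itself give the same rate for exploitability.

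\section{Conclusion}

To leading order, learning an equilibrium of a monotone MFG takes no more episodes than solving one MDP of the same size. The optimal rate is attained by the last iterate of an anchored proximal method, and the strength of the interaction affects only the burn-in. Reducing this burn-in is the main remaining question.

\begin{thebibliography}{99}\small
\bibitem[Alacaoglu(2026)]{Ala26} A. Alacaoglu. How to make the gradient mapping small for constrained stochastic min-max problems and beyond. arXiv:2609.08380, 2026.
\bibitem[Allen-Zhu(2018)]{AZ18} Z. Allen-Zhu. How to make the gradients small stochastically: even faster convex and nonconvex SGD. \emph{NeurIPS}, 2018.
\bibitem[Ayd{\i}n et~al.(2026)]{ABS26} U. Ayd{\i}n, T. Ba\c{s}ar, and N. Saldi. Monotone inclusion approach to weakly monotone discrete-time finite-horizon mean-field games. arXiv:2608.15079, 2026.
\bibitem[Azar et~al.(2017)]{AOM17} M. G. Azar, I. Osband, and R. Munos. Minimax regret bounds for reinforcement learning. \emph{ICML}, 2017.
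\bibitem[Bassily et~al.(2024)]{BGM24} R. Bassily, C. Guzm\'an, and M. Menart. Private algorithms for stochastic saddle points and variational inequalities: beyond Euclidean geometry. arXiv:2411.05198, 2024.
\bibitem[Bayraktar et~al.(2026)]{BEVZ26} E. Bayraktar, I. Ekren, L. Vy, and Z. Zhang. Primal--dual Kullback--Leibler mirror-prox for dynamic mean field games. arXiv:2611.21837, 2026.
\bibitem[Chen and Luo(2024)]{CL24} L. Chen and L. Luo. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. \emph{JMLR}, 2024.
\bibitem[Domingues et~al.(2021)]{DMKV21} O. D. Domingues, P. M\'enard, E. Kaufmann, and M. Valko. Episodic reinforcement learning in finite MDPs: minimax lower bounds revisited. \emph{ALT}, 2021.
\bibitem[Dong et~al.(2024)]{DWY24} J. Dong, B. Wang, and Y. Yu. Last-iterate convergence in regularized graphon mean field game. arXiv:2410.08746, 2024.
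\bibitem[Geist et~al.(2022)]{Geist22} M. Geist et al. Concave utility reinforcement learning: the mean-field game viewpoint. \emph{AAMAS}, 2022.
\bibitem[Hu and Zhang(2024)]{HZ24} A. Hu and J. Zhang. MF-OML: online mean-field reinforcement learning with occupation measures for large population games. arXiv:2405.00282, 2024.
\bibitem[Huang et~al.(2006)]{HMC06} M. Huang, R. Malham\'e, and P. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.}, 2006.
\bibitem[Huang et~al.(2024a)]{HHK24} J. Huang, N. He, and A. Krause. Model-based RL for mean-field games is not statistically harder than single-agent RL. \emph{ICML}, 2024.
\bibitem[Huang et~al.(2024b)]{HYH24} J. Huang, B. Yardim, and N. He. On the statistical efficiency of mean-field reinforcement learning with general function approximation. \emph{AISTATS}, 2024.
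\bibitem[Isobe et~al.(2025)]{IAA25} N. Isobe, K. Abe, and K. Ariu. Last iterate convergence in monotone mean field games. \emph{NeurIPS}, 2025. arXiv:2410.05127.
\bibitem[Ji et~al.(2026)]{JLZ26} Y. Ji, G. Lan, and J. Zhu. Computation of strong solutions to stochastic variational inequalities. arXiv:2609.04188, 2026.
\bibitem[Jiang and Li(2016)]{JL16} N. Jiang and L. Li. Doubly robust off-policy value evaluation for reinforcement learning. \emph{ICML}, 2016.
\bibitem[Juditsky et~al.(2011)]{JNT11} A. Juditsky, A. Nemirovski, and C. Tauvel. Solving variational inequalities with stochastic mirror-prox algorithm. \emph{Stochastic Systems}, 2011.
\bibitem[Lasry and Lions(2007)]{LL07} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Japanese Journal of Mathematics}, 2007.
\bibitem[Li et~al.(2024)]{LYCF24} G. Li, Y. Yan, Y. Chen, and J. Fan. Minimax-optimal reward-agnostic exploration in reinforcement learning. \emph{COLT}, 2024.
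\bibitem[Li and Tsuchiya(2026)]{LT26} M. Li and T. Tsuchiya. Minimax optimal regret bound for adversarial MDPs with unknown transitions. arXiv:2611.36511, 2026.
\bibitem[M\'enard et~al.(2021)]{Menard21} P. M\'enard, O. D. Domingues, A. Jonsson, E. Kaufmann, E. Leurent, and M. Valko. Fast active learning for pure exploration in reinforcement learning. \emph{ICML}, 2021.
\bibitem[Micchelli and Pontil(2005)]{MP05} C. Micchelli and M. Pontil. Learning the kernel function via regularization. \emph{JMLR}, 2005.
\bibitem[Nemirovski(2004)]{Nem04} A. Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.}, 2004.
\bibitem[P\'erolat et~al.(2022)]{Perolat22} J. P\'erolat et al. Scaling mean field games by online mirror descent. \emph{AAMAS}, 2022.
\bibitem[Perrin et~al.(2020)]{Perrin20} S. Perrin et al. Fictitious play for mean field games: continuous time analysis and applications. \emph{NeurIPS}, 2020.
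\bibitem[Yardim et~al.(2024)]{YGH24} B. Yardim, A. Goldman, and N. He. When is mean-field reinforcement learning tractable and relevant? \emph{AAMAS}, 2024.
\bibitem[Yardim and He(2024)]{YH24} B. Yardim and N. He. Exploiting approximate symmetry for efficient multi-agent reinforcement learning. arXiv:2408.15173, 2024.
\bibitem[Zhang et~al.(2023)]{ZTWY23} F. Zhang, V. Y. F. Tan, Z. Wang, and Z. Yang. Learning regularized monotone graphon mean-field games. \emph{NeurIPS}, 2023.
\end{thebibliography}

\appendix

\section{Detailed comparison with related works}\label{app:table}

\begin{center}\small
\begin{tabular}{lll}
\toprule
Work & Setting & Guarantee\\
\midrule
\citet{DWY24} & monotone, regularized & KL error $\widetilde O(N^{-1/4})$\\
\citet{HZ24} & monotone, finitely many players & Nash regret $\widetilde O(N^{11/12})$\\
\citet{YH24} & monotone, finitely many players & $\widetilde O(\varepsilon^{-6})$ episodes\\
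\citet{HHK24} & known reward, model class $\mathcal M$ & $\widetilde O(H^7(1+LH)^2SA\log^3|\mathcal M|/\varepsilon^2)$\\
Theorem~\ref{thm:main} & monotone, unknown $P$ and $r$ & $\widetilde O(H^3SA/\varepsilon^2)+N_0$\\
Proposition~\ref{prop:lower} & $L=0$ & $\Omega(H^3SA/\varepsilon^2)$\\
\bottomrule
\end{tabular}
\end{center}

The feedback models differ. The agents of \citet{DWY24} and \citet{YH24} learn from their own play. The two finite-player results also have an error term that depends on the number of players. \citet{HHK24} use our sampling model with rewards in $[0,1/H]$. They allow population-dependent transitions and non-monotone rewards, and do not claim computational efficiency.

\section{Useful inequalities}

Let $p,p'$ be probability vectors with $\gamma=\|\sqrt p-\sqrt{p'}\|_2$, and write $pf=\sum_ip_if_i$. For every $f$,
\begin{align}
\big|\sqrt{pf^2}-\sqrt{p'f^2}\big|&\le\gamma\|f\|_\infty,\label{eq:H1}\\
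\textstyle\sum_i|f_i|\,|p_i-p'_i|&\le2\gamma\sqrt{p'f^2}+\gamma^2\|f\|_\infty.\label{eq:H2}
\end{align}
The first is the triangle inequality in $\ell_2$. The second follows from Cauchy--Schwarz and
\[
|p_i-p_i'|\le2\sqrt{p'_i}\,\big|\sqrt{p_i}-\sqrt{p'_i}\big|+\big(\sqrt{p_i}-\sqrt{p'_i}\big)^2.
\]
We also use the standard facts that $\gamma^2\le\|p-p'\|_1\le2\gamma$, and that $\gamma$ does not increase when one Markov kernel is applied to both vectors.

\section{Proof of Lemma~\ref{lem:explore}}

\paragraph{Concentration.} Realize the transitions from each $x$ by an i.i.d.\ sequence. Let $Z$ count the occurrences of $s'$ among its first $l\le n$ terms. Bernstein's inequality gives $|Z-lP_x(s')|\le\sqrt{2lP_x(s')\iota}+\iota$, and hence $|\sqrt Z-\sqrt{lP_x(s')}|\lesssim\sqrt\iota$. The smoothing in $\Ph^k_x$ moves the empirical law by at most $2S/(n^k_x+S)$ in $\ell_1$. Therefore, for all $x$ and $k\le n+1$,
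\begin{equation}\label{eq:hel}
\big\|\sqrt{P_x}-\sqrt{\Ph^k_x}\big\|_2^2\lesssim\min\{1,S\iota/n^k_x\}.
\end{equation}
Freedman's inequality, with a union bound over dyadic ranges of $n\nu_x$, gives
\begin{equation}\label{eq:freed}
|n_x^{n+1}-n\nu_x|\lesssim\sqrt{n\nu_x\iota}+\iota\qquad\text{for all }x.
\end{equation}
Finally, $Z_k=\sum_hb^k_{x^k_h}$ lies in $[0,H]$ and has conditional mean $\ip{\rho^{\pi^k}}{b^k}$. The multiplicative Chernoff bound for adapted sequences gives
\begin{equation}\label{eq:sum}
\sum_{k=1}^n\ip{\rho^{\pi^k}}{b^k}\le2\sum_{k=1}^nZ_k+2H\iota
\le2d\sum_{l=0}^{n-1}\frac{HS\iota}{l+HS\iota}+2H\iota\lesssim dHS\iota^2.
\end{equation}
These statements fail with total probability at most $Cd^2n\e^{-\iota}\le\delta/2$. Suppose that they hold.

The first claim of the lemma follows from \eqref{eq:hel}. By \eqref{eq:freed}, $\nu_x\lesssim q_x$ and then $|n\nu_x-nq_x|\lesssim\sqrt{nq_x\iota}+\chi$. This is the second claim.

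\paragraph{Coverage.} Let $f$ take values in $[0,1]$. Apply \eqref{eq:H1} to $\sqrt f$, and use \eqref{eq:hel} and $P_xf\le1$. This gives
\[
P_xf\le(1+1/H)\Ph^k_xf+C\min\{1,HS\iota/n_x^k\}\le(1+1/H)\Ph_x^kf+2Cb^k_x .
\]
The same holds with the two kernels exchanged. Backward induction in $W_x=b_x+(1-b_x)(QW)_x$ shows that $W(\pi,P,b^k)$ and $W(\pi,\Ph^k,b^k)$ are within a factor $\e(1+2C)$ of each other, for every $\pi$.

The bonuses decrease with $k$. Hence, for every $\pi$ and $k\le n$,
\begin{align*}
W(\pi,\Ph,b^{n+1})&\lesssim W(\pi,P,b^{n+1})\le W(\pi,P,b^k)\lesssim W(\pi,\Ph^k,b^k)\\
&\le W(\pi^k,\Ph^k,b^k)\lesssim W(\pi^k,P,b^k)\le\ip{\rho^{\pi^k}}{b^k}.
\end{align*}
Averaging over $k$ and using \eqref{eq:sum}, we get $W(\pi,\Ph,b^{n+1})\lesssim dHS\iota^2/n$. Along any trajectory,
\[
\frac{HS\iota}{n}\sum_h\frac1{q_{x_h}}
=\sum_h\frac{HS\iota}{n^{n+1}_{x_h}+H^2S\iota}
\le\min\Big\{1,\sum_hb^{n+1}_{x_h}\Big\}
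\le2\Big(1-\prod_h(1-b^{n+1}_{x_h})\Big).
\]
Taking expectations under $(\pi,\Ph)$ proves the third claim.\qed

\section{Proof of Lemma~\ref{lem:psi}}

For $u\in\mathcal U$ and $u'\in\Kh$ we have $u_x\ge u'_x/(2d)$. Also $u^x_x\ge1/(n+S)$, because every entry of $\Ph$ is at least $1/(n+S)$. Thus $\e^{-\iota}\le u_x\le1$, and so
\[
u_x\le u_x^\theta\le\e\,u_x\qquad(u\in\mathcal U).
\]
Write $\phi(v,u)=\e\iota\sum_xv_x^2/(q_xu_x^\theta)$, so that $\psi=\min_{u\in\mathcal U}\phi(\cdot,u)$.

\paragraph{Strong convexity.} The second derivative of $(a,b)\mapsto a^2b^{-\theta}$ in the direction $(\dot a,\dot b)$ is
\[
b^{-\theta}\big(2\dot a^2-4\theta\dot a w+\theta(1+\theta)w^2\big)
\ge\frac{2(1-\theta)}{1+\theta}\,\dot a^2b^{-\theta}\ge\frac{\dot a^2}{\iota\, b^{\theta}},
\qquad w=\frac{a\dot b}b .
\]
Along the segment from $(v,u)$ to $(v',u')$, the second derivative of $\phi$ is therefore at least $\sum_x(v_x-v'_x)^2/(q_x\tilde u_x)\ge\|v-v'\|^2$. Here $\tilde u\in\mathcal U$ is the current point of the segment. Taking $u,u'$ optimal for $v,v'$ shows that $\psi$ is $1$-strongly convex.

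\paragraph{Upper bounds.} Since $\mathcal U$ is compact and convex, the minimax theorem gives
\[
\min_{u\in\mathcal U}\sum_x\frac{v_x^2}{q_xu_x}
=\max_g\Big\{2\ip gv-\max_{u\in\mathcal U}\sum_xu_xq_xg_x^2\Big\}
\le\max_g\Big\{2\ip gv-\tfrac12\|g\|_*^2\Big\}=2\|v\|^2.
\]
Hence $0\le\psi(v)\le2\e\iota\|v\|^2$. Any two points of $\mathcal U$ are within a factor $2d$ in each coordinate, so $\phi(v,u)\le4\e d\iota\|v\|^2$ for every $u\in\mathcal U$.

If $u$ is optimal for $v$, the quadratic $\phi(\cdot,u)$ lies above the convex function $\psi$ and touches it at $v$. Thus $\psi$ is differentiable at $v$, and
\[
\psi(v')-\psi(v)-\ip{\nabla\psi(v)}{v'-v}\le4\e d\iota\|v'-v\|^2.
\]
For a convex function on the whole space, this implies that the gradient is $8\e d\iota$-Lipschitz. Finally, if $\|v'\|=\|v\|$ then $\ip{\nabla\psi(v)}{v'}\le\psi(v+v')\le8\e\iota\|v\|^2$. Together with $\nabla\psi(0)=0$, this gives the bound on $\|\nabla\psi(v)\|_*$.\qed

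\section{Proof of Lemma~\ref{lem:key}}

We first compare true and estimated flows. Let $\xi(y)=\rho(y)-y$.

\begin{lemma}\label{lem:flows}
For $y,z\in\Kh$ and $f\in[0,H]^\X$,
\begin{align}
\ip f{|\xi(y)|}&\le\pl\,\big(\sqrt{\ip fy/n}+1/n\big),\label{eq:xi1}\\
\|\xi(y)-\xi(z)\|_1&\le\pl\,\big(\sqrt{\|y-z\|/n}+1/n\big).\label{eq:xi2}
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa_h=\|\sqrt{\rho(y)_h}-\sqrt{y_h}\|_2$, so that $\kappa_1=0$. The two flows come from the same policy. Their restrictions to $\X_{h+1}$ are thus images, under one Markov kernel, of the joint laws $\rho(y)_xP_x(s')$ and $y_x\Ph_x(s')$ with $x\in\X_h$. The triangle inequality through $y_xP_x(s')$ gives
\[
\kappa_{h+1}\le\kappa_h+\Big(\sum_{x\in\X_h}y_x\gamma_x^2\Big)^{1/2}.
\]
By \eqref{eq:small}, $\kappa_h\le\pl/\sqrt n$. Applying \eqref{eq:H2} on each $\X_h$, with $f^2\le Hf$, proves \eqref{eq:xi1}.

For \eqref{eq:xi2}, put $\pi=\pi[y]$, $\pi'=\pi[z]$, $v=y-z$ and $w=\rho(y)-\rho(z)$. We must bound $w-v$. For $x=(h,s,a)$,
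\begin{align*}
v_x&=\pi'_h(a\mid s)\,v_h(s)+y_h(s)\,(\pi_h-\pi'_h)(a\mid s),\\
w_x&=\pi'_h(a\mid s)\,w_h(s)+\rho(y)_h(s)\,(\pi_h-\pi'_h)(a\mid s).
\end{align*}
Let $f_x=\|\pi_h(\cdot\mid s)-\pi'_h(\cdot\mid s)\|_1\le2$. The first identity gives $\ip fy\le2\|v\|_1$. For $h\ge2$ the state marginals satisfy
\[
w_h(\cdot)-v_h(\cdot)=\sum_{x\in\X_{h-1}}\big((w_x-v_x)P_x+v_x(P_x-\Ph_x)\big),
\]
and for $h=1$ they vanish. Subtracting the two identities therefore gives
\[
\|w_h-v_h\|_1\le\|w_{h-1}-v_{h-1}\|_1+2\sum_{x\in\X_{h-1}}|v_x|\gamma_x+\sum_{x\in\X_h}f_x|\xi(y)_x|,
\]
where the first two terms are absent for $h=1$. Hence
\[
\|w-v\|_1\le H\big(2\ip{|v|}\gamma+\ip f{|\xi(y)|}\big).
\]
By Cauchy--Schwarz and \eqref{eq:small}, $\ip{|v|}{\gamma}\le(\|v\|_1\ip{y+z}{\gamma^2})^{1/2}\le\pl\sqrt{\|v\|_1/n}$. The other term is bounded by \eqref{eq:xi1}. Since $\|v\|_1\le\sqrt{2H}\|v\|$, this proves \eqref{eq:xi2}.
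\end{proof}

\paragraph{Part (a).} By \eqref{eq:gaps} and \eqref{eq:xi1},
\[
\Exploit(\pi[y])\le\Gamma(y)+\pl\big(\sqrt{\Gamma(y)/n}+1/n\big)\le2\Gamma(y)+\pl/n .
\]

\paragraph{Part (b).} By \eqref{eq:xi2} and \eqref{eq:norms}, $\|\rho(y)-\rho(z)\|_1\le\pl\cdot\ell$. Assumption~\ref{as:lip} gives the same bound for $\|r(y)-r(z)\|_\infty$. Moreover $\|V(y)-V(z)\|_\infty\le H\|r(y)-r(z)\|_\infty$. The claim follows from the definitions of $F$ and $G$ and from \eqref{eq:norms}.

\paragraph{Part (c).} Let $\Xi=\ip{G(y)-G(z)}{y-z}$. We may assume that $\Xi>0$. By \eqref{eq:shift} and Assumption~\ref{as:mono},
\[
\Xi=-\ip{F(y)-F(z)}{y-z},\qquad 0\le\ip{F(y)-F(z)}{\rho(y)-\rho(z)}.
\]
Adding these gives
\begin{equation}\label{eq:defect}
\Xi\le\ip{F(y)-F(z)}{\xi(y)-\xi(z)}.
\end{equation}
We bound the right side in two ways. Part (b) and \eqref{eq:xi2} give
\begin{equation}\label{eq:near}
\Xi\le\pl\cdot\ell^{3/2}/\sqrt n .
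\end{equation}
For the second bound, put $\Gamma=\Gamma(y)+\Gamma(z)$. The four nonnegative numbers $\ip{F(y)}y$, $\ip{F(y)}z$, $\ip{F(z)}y$ and $\ip{F(z)}z$ sum to $2\Gamma+\Xi$. Expand \eqref{eq:defect} into four terms and apply \eqref{eq:xi1} to each:
\[
\Xi\le\pl\big(\sqrt{(2\Gamma+\Xi)/n}+1/n\big)\le\pl\big(\sqrt{\Gamma/n}+1/n\big)+\Xi/2 .
\]
Therefore
\begin{equation}\label{eq:eq}
\Xi\le\pl\,(\Gamma+1/n)^{1/2}/\sqrt n .
\end{equation}
Multiplying \eqref{eq:near} to the power $2/3$ by \eqref{eq:eq} to the power $1/3$ proves (c).\qed

\section{Proof of Lemma~\ref{lem:query}}

Write $r,V,G$ for $r(y),V(y),G(y)$. Given the first $m$ episodes, $g$ is an average of $m$ i.i.d.\ vectors with mean
\[
\bar g=\frac\nu q\big(r+(P-\Ph)\Vh\big).
\]

\paragraph{Noise.} Condition on the first $m$ episodes. Let $w_x=1+\sum_{s'}P_x(s')\big(\Vh_{h+1}(s')-(\Ph\Vh)_x\big)^2$. By \eqref{eq:H1},
\[
w\le1+2\big(\Ph(\Vh^2)-(\Ph\Vh)^2\big)+2H^2\gamma^2.
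\]
Since $\Vh$ is an optimal value function for rewards in $[0,1]$, we have $0\le\Ph\Vh\le\Vh\le H$. Using \eqref{eq:flow} twice, every $u\in\Kh$ satisfies
\[
\ip u{\Ph(\Vh^2)-(\Ph\Vh)^2}\le\ip u{\Vh^2-(\Ph\Vh)^2}\le2H\ip u{\Vh-\Ph\Vh}\le2H^2 .
\]
With \eqref{eq:small}, this gives $\ip uw\lesssim H^2$ uniformly in $u\in\Kh$.

Each of the $m$ terms averaged in $g_x$ is bounded by $2H/q_x$. Its second moment is at most $2\nu_xw_x/q_x^2\lesssim w_x/q_x$. By Bernstein's inequality, there is an event $\mathcal B$ of conditional probability at least $1-2d\e^{-\iota}$ on which
\[
|g_x-\bar g_x|\lesssim\sqrt{\frac{w_x\iota}{mq_x}}+\frac{H\iota}{mq_x}\qquad\text{for all }x.
\]
On $\mathcal B$, Lemma~\ref{lem:explore} gives
\[
\|g-\bar g\|_*^2\lesssim\frac{H^2\iota}m+\frac{H^2\iota^2\cdot d\iota}{m^2}\lesssim\frac{\omega^2}\eta .
\]
Let $\zeta$ be $(g-\bar g)\mathbf 1_{\mathcal B}$ minus its conditional mean. Then $\E\zeta=0$ and $\|\zeta\|_*\lesssim\omega/\sqrt\eta$. That conditional mean is also the conditional mean of $-(g-\bar g)\mathbf 1_{\mathcal B^c}$. As $q_x\ge1/n$, its norm is at most $\sqrt{2H}\cdot4Hn\cdot2d\e^{-\iota}\le\omega$. Hence $\|g-\bar g-\zeta\|_*\le\omega$ on $\mathcal B$.

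\paragraph{Bias.} It remains to bound
\begin{equation}\label{eq:bias}
\bar g-G=\Big(\frac\nu q-1\Big)\big(r+(P-\Ph)\Vh\big)+(P-\Ph)f,\qquad f=\Vh-V.
\end{equation}
We have $|(P-\Ph)\Vh|\lesssim H\sqrt\tau$ and $|\nu/q-1|\lesssim\sqrt{\iota/(nq)}+\tau\lesssim\sqrt\tau$. So the first term is $\lesssim\sqrt{\iota/(nq)}+H\tau$ in each coordinate. Since $q_x\tau_x=\chi/n$, \eqref{eq:small} shows that its squared norm is $\lesssim H\iota/n+\pl/n^2\lesssim\omega^2$.

For the second term, \eqref{eq:H2} and $|f|\le H$ give $((P-\Ph)f)^2\lesssim H\tau\,\Ph|f|+H^2\tau^2$. Hence
\begin{equation}\label{eq:second}
\|(P-\Ph)f\|_*^2\le\frac{\pl}{n}\Big(\max_{u\in\Kh}\sum_{h=2}^H\sum_su_h(s)|f_h(s)|+\frac1n\Big).
\end{equation}
Because $G+\Ph V=r+PV$, the function $V$ is the optimal value function of the MDP $(\Ph,G)$. It follows by backward induction that $|f|\le U$, where $U$ is the optimal value function of $(\Ph,|\hat r-G|)$. Consider the policy that follows $\pi[u]$ before time $h$ and is optimal for $U$ from then on. It shows that
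\[
\sum_su_h(s)U_h(s)\le\max_{u'\in\Kh}\ip{u'}{|\hat r-G|}\le D\|\hat r-G\|_* .
\]

Apply Bernstein's inequality to the first $m$ episodes. With probability at least $1-2d\e^{-\iota}$,
\[
|\hat r_x-r_x|\lesssim\sqrt{\iota/(mq_x)}+\sqrt{\tau_x}\qquad\text{for all }x.
\]
Here the linear Bernstein term can be dropped because $|\hat r_x-r_x|\le1$. Also $|G-r|\lesssim H\sqrt\tau$. Thus $|\hat r_x-G_x|\le\pl/\sqrt{mq_x}$, and $\|\hat r-G\|_*\le\pl/\sqrt m$. The right side of \eqref{eq:second} is therefore at most $\pl/(n\sqrt m)\le\omega^2$. By \eqref{eq:bias}, $\|\bar g-G\|_*\lesssim\omega$.\qed

\section{Proof of Proposition~\ref{prop:stage}}

Drop the index $j$ from $\Psi_j$, $B_j$ and $y_j^*$, and let $\Lambda=\sum_{i\le j}\lambda_i\in[\lambda_j,2\lambda_j]$. By Lemma~\ref{lem:psi}, $\Psi$ is $\Lambda$-strongly convex and $\nabla\Psi$ is $(\pl\cdot\Lambda)$-Lipschitz. Since $\lambda_0\le\Lambda\le4T\lambda_0$, the parameters \eqref{eq:param} satisfy
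\begin{equation}\label{eq:scales}
\eta/\Lambda\le\pl\cdot m^{-1/2},\qquad \Lambda/n\le\omega .
\end{equation}
We work on the event that the conclusion of Lemma~\ref{lem:query} holds for all $2T$ queries of the stage. Let $\zeta_t$ be the noise vector of the query at $y_t$, and put
\[
\Phi_t=B(y^*,z_t),\qquad \alpha_t=\|y_t-y^*\|,\qquad \beta_t=\|y_t-z_t\|,\qquad X_t=\ip{\zeta_t}{y_t-y^*}.
\]

\paragraph{Step 1: the mirror-prox inequality.} If $z^+=\Prox(z,g)$, first-order optimality and the three-point identity give, for all $u\in\Kh$,
\[
\eta\big(\ip g{u-z^+}-\Psi(u)+\Psi(z^+)\big)\le B(u,z)-(1+\eta)B(u,z^+)-B(z^+,z).
\]
Apply this with $(z^+,u)=(z_{t+1},y^*)$ and with $(z^+,u)=(y_t,z_{t+1})$, and add:
\begin{align*}
(1+\eta)\Phi_{t+1}\le{}&\Phi_t+\eta\ip{g_t}{y_t-y^*}-\eta\big(\Psi(y_t)-\Psi(y^*)\big)\\
&+\eta\ip{g_t-g'_t}{z_{t+1}-y_t}-B(z_{t+1},y_t)-B(y_t,z_t).
\end{align*}
By strong convexity and \eqref{eq:vi}, $\Psi(y_t)-\Psi(y^*)\ge\ip{G(y^*)}{y_t-y^*}+\frac\Lambda2\alpha_t^2$. By Young's inequality, the second line is at most $\frac{\eta^2}{2\Lambda}\|g_t-g_t'\|_*^2-\frac\Lambda2\beta_t^2$.

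Lemmas~\ref{lem:key}(b) and~\ref{lem:query} give
\begin{equation}\label{eq:gg}
\|g_t-g'_t\|_*+\|G(y_t)-g_t'\|_*\le\pl\cdot\beta_t+C\omega/\sqrt\eta .
\end{equation}
By \eqref{eq:scales}, the second line is thus at most $C\eta\omega^2/\Lambda-\frac\Lambda4\beta_t^2$. Lemma~\ref{lem:query} also gives
\[
\ip{g_t-G(y^*)}{y_t-y^*}\le\Xi_t+X_t+C\omega\alpha_t,\qquad \Xi_t:=\ip{G(y_t)-G(y^*)}{y_t-y^*}.
\]
Using $C\omega\alpha_t\le\frac\Lambda8\alpha_t^2+2C^2\omega^2/\Lambda$, we obtain
\begin{equation}\label{eq:step1}
(1+\eta)\Phi_{t+1}\le\Phi_t+\eta\Big(\Xi_t+X_t-\frac{3\Lambda}8\alpha_t^2+\frac{C\omega^2}\Lambda\Big)-\frac\Lambda4\beta_t^2 .
\end{equation}

\paragraph{Step 2: absorbing the monotonicity defect.} Put
\[
Y_t=1+\frac{\Lambda^2}{\omega^2}\Big(\alpha_t^2+\frac{\beta_t^2}\eta\Big).
\]
The optimality condition for $y_t$ reads
\[
\Big\langle g'_t-\nabla\Psi(y_t)-\tfrac1\eta\big(\nabla\Psi(y_t)-\nabla\Psi(z_t)\big),\,u-y_t\Big\rangle\le0\qquad(u\in\Kh).
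\]
Combining it with \eqref{eq:gg} and the hypothesis $\|\nabla\Psi(y^*)\|_*\le m^{-1/2}$ gives
\begin{align*}
\Gamma(y_t)&\le2D\Big(\|G(y_t)-g'_t\|_*+\|\nabla\Psi(y_t)\|_*+\tfrac1\eta\|\nabla\Psi(y_t)-\nabla\Psi(z_t)\|_*\Big)\\
&\le\pl\big(m^{-1/2}+\beta_t+\Lambda\alpha_t+\Lambda\beta_t/\eta\big)\le\pl\cdot m^{-1/2}\sqrt{Y_t}.
\end{align*}
The last step holds because $\beta_t\le\Lambda\beta_t/\eta$, and both $\Lambda\alpha_t$ and $\Lambda\beta_t/\eta$ are at most $(\omega/\sqrt\eta)\sqrt{Y_t}$.

By \eqref{eq:force}, $\Gamma(y^*)\le\pl\cdot m^{-1/2}$. By \eqref{eq:scales}, $\alpha_t+1/n\le2\omega\sqrt{Y_t}/\Lambda$. Since $n^{-1/2}\le\omega$, Lemma~\ref{lem:key}(c) now gives
\[
\Xi_t\le\pl\cdot m^{-1/12}\,\frac{\omega^2}\Lambda\,Y_t^{7/12}\le\frac{\omega^2}{8\Lambda}Y_t
=\frac{\omega^2}{8\Lambda}+\frac\Lambda8\alpha_t^2+\frac{\Lambda}{8\eta}\beta_t^2 .
\]
Substituting into \eqref{eq:step1},
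\begin{equation}\label{eq:step2}
(1+\eta)\Phi_{t+1}\le\Phi_t+\eta\Big(X_t-\frac\Lambda4\alpha_t^2+\frac{C\omega^2}{\Lambda}\Big).
\end{equation}

\paragraph{Step 3: summation.} Let $c_t=\eta(1+\eta)^{t-T}$, so that $c_t\le\eta$ and $\sum_{t<T}c_t\le1$. Iterating \eqref{eq:step2} gives
\[
\Phi_T\le(1+\eta)^{-T}\Phi_0+\frac{C\omega^2}\Lambda+\sum_{t<T}c_t\Big(X_t-\frac\Lambda4\alpha_t^2\Big).
\]
We have $(1+\eta)^{-T}\le\e^{-\iota/2}\le n^{-5}$ and $\Phi_0\le\pl\cdot\Lambda$. By \eqref{eq:scales}, the first term is at most $\omega^2/\Lambda$.

The last sum is a function of the data whether or not the event above occurs. Given the history before the query at $y_t$, the variable $X_t$ has mean zero and $|X_t|\le C'\omega\alpha_t/\sqrt\eta$, for an absolute constant $C'$. Let $\kappa=\Lambda/(2C'^2\omega^2)$. Hoeffding's lemma gives, conditionally on that history,
\[
\E\exp(\kappa c_tX_t)\le\exp\Big(\frac{\kappa^2c_t^2C'^2\omega^2\alpha_t^2}{2\eta}\Big)\le\exp\Big(\kappa c_t\frac\Lambda4\alpha_t^2\Big).
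\]
By Markov's inequality, the last sum is at most $\iota/\kappa$ with probability at least $1-\e^{-\iota}$. Hence
\[
\frac\Lambda2\|z_T-y^*\|^2\le\Phi_T\lesssim\frac{\iota\omega^2}\Lambda .
\]
The total failure probability is at most $8Td\e^{-\iota}+\e^{-\iota}$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Exploration uses $n$ episodes, and each of the $J+1$ stages uses $4mT=4n$. We have $4J+5\le\iota$, so the choice of $m$ gives $N\lesssim\iota n$. With probability at least $1-\delta$, Lemma~\ref{lem:explore} holds and the conclusion of Proposition~\ref{prop:stage} holds in every stage where its hypothesis does. We work on this event.

\paragraph{The anchors exert little force.} We claim that, for a sufficiently large absolute constant $C_1$ and all $j\le J$,
\begin{equation}\label{eq:ind}
\|y_j^*-\sigma^j\|\le\frac{C_1\iota^{3/2}\omega}{\lambda_j},\qquad
\|y_j^*-y_{j-1}^*\|\le\frac{C_1\iota^{3/2}\omega}{\lambda_j},
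\end{equation}
where the second inequality is only asserted for $j\ge1$. For $j=0$ the claim holds because $2D\lambda_0\lesssim\omega$.

Suppose that it holds up to $j$. Summing a geometric series gives $\|y_j^*-\sigma^i\|\le2C_1\iota^{3/2}\omega/\lambda_i$ for all $i\le j$. By Lemma~\ref{lem:psi},
\begin{equation}\label{eq:grad}
\|\nabla\Psi_j(y_j^*)\|_*\lesssim\iota\sum_{i\le j}\lambda_i\|y_j^*-\sigma^i\|\lesssim C_1\iota^{7/2}\omega .
\end{equation}
As $\omega=H\iota\, m^{-3/2}$, the left side is at most $m^{-1/2}$. Proposition~\ref{prop:stage} therefore gives
\begin{equation}\label{eq:close}
\|\sigma^{j+1}-y_j^*\|\lesssim\sqrt\iota\,\omega/\lambda_j .
\end{equation}
The constant in \eqref{eq:close}, and those in the rest of the induction step, do not depend on $C_1$.

Let $j<J$, $v=y_{j+1}^*-y_j^*$ and $\Lambda=\sum_{i\le j+1}\lambda_i$. By \eqref{eq:close} and Lemma~\ref{lem:psi},
\begin{equation}\label{eq:new}
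\|\nabla\Psi_{j+1}(y_j^*)-\nabla\Psi_j(y_j^*)\|_*=\lambda_{j+1}\|\nabla\psi(y_j^*-\sigma^{j+1})\|_*\lesssim\iota^{3/2}\omega .
\end{equation}
Add \eqref{eq:vi} for stage $j$ at $u=y_{j+1}^*$ to \eqref{eq:vi} for stage $j+1$ at $u=y_j^*$. The strong convexity of $\Psi_{j+1}$ and \eqref{eq:new} give
\[
\Lambda\|v\|^2\le\ip{G(y_{j+1}^*)-G(y_j^*)}{v}+C\iota^{3/2}\omega\|v\|.
\]
If $\|v\|\le1/n$, then $\Lambda\|v\|\le\omega$ by \eqref{eq:scales}. Otherwise Lemma~\ref{lem:key}(c) applies with $\ell\le2\|v\|$. In both cases,
\begin{equation}\label{eq:boot}
\Lambda\|v\|\le C\iota^{3/2}\omega+\frac{\pl}{\sqrt n}\Big(\Gamma(y_j^*)+\Gamma(y_{j+1}^*)+\frac1n\Big)^{1/6}.
\end{equation}

We use \eqref{eq:boot} twice. First, the trivial bound $\Gamma\le H^2$ gives $\Lambda\|v\|\le\pl/\sqrt n$. By \eqref{eq:new} and the Lipschitz continuity of $\nabla\Psi_{j+1}$,
\[
\|\nabla\Psi_{j+1}(y_{j+1}^*)\|_*\le m^{-1/2}+C\iota^{3/2}\omega+\pl\cdot\Lambda\|v\|\le\pl\cdot m^{-1/2}.
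\]
By \eqref{eq:force}, both gaps in \eqref{eq:boot} are then at most $\pl\cdot m^{-1/2}$. Second, inserting this bound shows that the last term of \eqref{eq:boot} is at most $\pl\cdot m^{-1/12}/\sqrt n\le\omega$. Hence $\lambda_{j+1}\|v\|\lesssim\iota^{3/2}\omega$. Together with \eqref{eq:close}, this proves \eqref{eq:ind} for $j+1$, provided $C_1$ was chosen large enough.

\paragraph{The last iterate.} By \eqref{eq:force}, \eqref{eq:grad} and \eqref{eq:norms},
\[
\Gamma(y_J^*)\lesssim\sqrt{d\iota}\cdot\iota^{7/2}\omega=\iota^5H\sqrt{d/n}.
\]
Since $\lambda_J\ge T\lambda_0$, \eqref{eq:close} with $j=J$ gives $\|\sigma^{J+1}-y_J^*\|\le\pl/T$. By \eqref{eq:gaps} and Lemma~\ref{lem:key}(b),
\[
\Gamma(\sigma^{J+1})\le\Gamma(y_J^*)+H\|F(\sigma^{J+1})-F(y_J^*)\|_\infty+H\|\sigma^{J+1}-y_J^*\|_1\le\Gamma(y_J^*)+\pl/T.
\]
Here $\pl/T=\pl\cdot m^{-1/2}n^{-1/2}\le n^{-1/2}$. Lemma~\ref{lem:key}(a) and $N\lesssim\iota n$ finally give
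\[
\Exploit(\hat\pi)\lesssim\iota^5H\sqrt{\frac dn}\lesssim\iota^{11/2}\sqrt{\frac{H^3SA}N}.
\]
Since $d\le N$ and $n\le N$, we have $\iota\lesssim\log(N/\delta)$, and the theorem follows.\qed

\end{document}
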